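\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Mon}{\mathsf{Mon}}
\newcommand{\Stat}{\mathsf{Stat}}
\newcommand{\Hel}{\mathsf{Hel}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1} }

\begin{document}
\title{Distributed Functional Monitoring of\\ Every Monotone Symmetric Statistic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In distributed functional monitoring, $k$ sites receive streams over a universe of size $n$, and a coordinator must approximate a statistic of their union at all times. Tight communication bounds are known for the frequency moments and for several other particular statistics. We treat all monotone symmetric statistics at once.

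We give one protocol that is nearly optimal for all of them. Suppose that such a statistic can be approximated once, with $C\ge k$ bits written on a shared blackboard. Then our protocol approximates it continuously with $C\cdot\poly(\eps^{-1}\log(nk))$ bits of point-to-point communication, up to a relative perturbation $\eps$ of the frequencies and their multiplicities. For norms and moments this perturbation only costs a factor $1+O(\eps)$.

For every symmetric norm we then prove explicit upper and lower bounds that also capture the dependence on $\eps$. They agree, up to an additive $k+1/\eps^2$ and polylogarithmic slack in the cost and the parameters, unless the hardest inputs for the norm hinge on fewer than $1/\eps^2$ coordinates. They recover the bound $\tilde\Theta(k+k^{p-1}/\eps^2)$ for $\ell_p$. They also show that the exponent $2$ is not universal: the Lorentz norm $\ell_{p,1}$, $p>2$, costs $\tilde\Theta(k^{p-1}/\eps^p)$.
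\end{abstract}

\section{Introduction}
In the {\it distributed functional monitoring} model of Cormode, Muthukrishnan and Yi \cite{CMY}, each of $k$ {\it sites} observes a stream of items from $[n]$ and exchanges messages with a {\it coordinator}. Let $x^j$ be the current frequency vector of site $j$, and let $x=\sum_j x^j$. At every moment the coordinator must hold an approximation to a statistic $F(x)$. We write $\Mon_F(n,k,\eps)$ for the number of bits needed to maintain a $(1+\eps)$-approximation.

In the {\it static} version the inputs are given at the start and one answer suffices. We let static protocols use a {\it blackboard}, on which a bit is paid for once and read by everybody, and we write $\Stat_F(n,k,\eps)$ for their cost. The sites can feed their inputs to a monitoring protocol one after another, so $\Stat_F=O(\Mon_F+k)$.

Woodruff and Zhang \cite{WZ} proved a static lower bound of $\Omega(k^{p-1}/\eps^2)$ for the moment $F_p$, $p>1$, and gave a monitoring protocol with the same power of $k$. Thus, unlike in the streaming model, no power of $n$ is needed. Moreover, tracking $F_p$ forever is about as cheap as estimating it once. Later work \cite{EKMWZ,HXZW,WXZ} settled the dependence on $\eps$, and both costs are now known to be $\tilde\Theta(k+k^{p-1}/\eps^2)$.\footnote{Throughout, $L=\lceil\log(2nk/\eps)\rceil$, and a tilde hides powers of $L$.}

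These results leave two general questions. Is the agreement between the static and the continuous cost a peculiarity of the moments, or a law? And what replaces $k^{p-1}/\eps^2$ for other statistics, especially those that are not sums over coordinates?

\paragraph{Our Results:}
A statistic is a function $F\ge0$ on finitely supported non-negative sequences. It is {\it symmetric} if it ignores the order of the coordinates, and {\it monotone} if raising a coordinate never lowers it. Let $\nu_x(u)=|\{i:x_i\ge u\}|$, and write
$$x\preceq_\delta y\quad\text{if}\quad \nu_x((1+\delta)u)\le(1+\delta)\,\nu_y(u)\ \text{ for all }u>0.$$
Call $F$ {\it regular} if there is a constant $a$ such that $x\preceq_\delta y$ implies $F(x)\le(1+\delta)^aF(y)$ for all $\delta\in[0,1]$. Every symmetric norm is regular with $a=2$. The moments $F_p$, $p\ge0$, and the $h$-index are also regular.

For a symmetric norm $N$ we use two further quantities. Let $\oplus$ denote concatenation and $\one_r$ the vector of $r$ ones. For a vector $x\ne0$, a height $d>0$ and a number $r\ge1$, put
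$$\mu_k(x,d)=\sum_{i\,:\,d/k\le x_i\le d}\frac{x_i}{d},\qquad
\gamma(x,d,r)=\min\Big\{1,\ \frac{N(x\oplus d\one_r)}{N(x)}-1\Big\}.$$
Here $\gamma$ measures how much $r$ new coordinates of height $d$ matter. The quantity $\mu$ measures how well $x$ can conceal them among $k$ sites. Define
\begin{equation}\label{eq:Gamma}
\Gamma_N(n,k,\eps)=\sup\frac{\mu_k(x,d)\,\gamma^2}{r\eps^2},\qquad
\Gamma^-_N(n,k,\eps)=\sup\frac{\mu_k(x,d)\,\gamma^2}{\max\{r\eps^2,1\}}.
\end{equation}
Both suprema range over inputs $x$ on the universe $[n]$, heights $d$ up to the largest allowed frequency, and integers $r$, subject to $\gamma=\gamma(x,d,r)\ge\eps$. Our main results are the following.

\begin{enumerate}
\item One monitoring protocol competes with the best static protocol for every monotone symmetric statistic (Theorem~\ref{thm:universal}). In particular, for every regular $F$,
$$\Mon_F(n,k,2\eps)\le\big(k+\Stat_F(2n,k,\eps)\big)\cdot\poly(L/\eps).$$
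No power of $k$ or $n$ is lost, and the two sides have the same number of sites. A power of $1/\eps$ must be lost in general, as $F_0$ shows \cite{WZ}.
\item Every symmetric norm can be monitored with $\tilde O(k+\eps^{-2}+\Gamma_N)$ bits (Theorem~\ref{thm:upper}).
\item Every symmetric norm requires $\tilde\Omega(\Gamma^-_N)-\tilde O(\eps^{-2})$ bits, even statically (Theorem~\ref{thm:lower}).
\end{enumerate}
In the last two items the arguments $n$ and $k$ change by constant factors, and $\eps$ by a factor $O(L^2)$. We always have $\Gamma_N^-\le\Gamma_N\le\Gamma_N^-/\eps^2$, and the two parameters agree when the supremum for $\Gamma_N$ can be taken with $r\ge1/\eps^2$. For the remaining norms, such as $\ell_\infty$, we do not determine the power of $\eps$. Table~\ref{tab} lists some consequences.

\begin{table}[t]\centering
\begin{tabular}{|l|c|c|}\hline
Statistic & Previous work & This paper\\\hline
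Any regular $F$ & -- & static cost, up to $\poly(L/\eps)$\\
Any symmetric norm & sketches \cite{BBCKY} & between $\Gamma_N^-$ and $\Gamma_N$\\
$\ell_p$, $p>1$ & $\tilde\Theta(k+k^{p-1}/\eps^2)$ \cite{WZ,HXZW,WXZ} & recovered\\
Lorentz $\ell_{p,s}$, $1\le s<p$ & sketches \cite{BBCKY} & $\tilde\Theta(k+k^{p-1}/\eps^{\max\{2,p/s\}})$\\
Sum of the top $m\ge\eps^{-2}$ & sketches \cite{BBCKY} & $\tilde\Theta(k+n/(m\eps^2))$\\\hline
\end{tabular}
\caption{Upper bounds are for monitoring, and lower bounds are static. The ranges of parameters for the last three rows are given in Section~\ref{sec:app}.}\label{tab}
\end{table}

\paragraph{Our Techniques:}
{\it Lower bound for monotone statistics:}
A coordinate of height $h$ can be spread over $t\le k$ sites, so that each piece resembles a coordinate of height $h/t$. We show that a protocol with $C$ bits cannot notice about $\mu_k(x,h)/C$ such coordinates, and that this holds at all heights simultaneously. Every $F$ with a cheap static protocol therefore takes almost the same value on $x$ and on a larger {\it envelope} of $x$. The envelope does not depend on $F$.

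{\it Lower bound for norms:}
Woodruff and Zhang obtain their factor $1/\eps^2$ by composing multiparty disjointness with a gap-Hamming problem. They then read off the answer from an algebraic identity for $F_p$. We use a composition of the same kind, but a general norm has no such identity. It may also be sensitive only near one particular vector. We therefore start at that vector and build the new coordinates by repeatedly merging pairs of smaller ones. No cheap protocol can notice the merging of $\sqrt s$ pairs in a pool of $s$. So $R$ merges take $O(\sqrt R)$ unnoticed steps, and each step changes the norm very little.

{\it Upper bound:}
As in \cite{IW,WZ}, we subsample the coordinates, and a site stays silent about a coordinate until its local count passes $h/k$. The cost of this is governed by the same quantity $\mu_k(x,h)$. Once a coordinate has revealed itself, the coordinator asks a few random sites for the counts that they suppressed. This lets us keep the threshold at exactly $h/k$, and the estimates then fit under the envelope. For norms we combine many precisions, in the manner of multilevel Monte Carlo \cite{Giles}. We charge each estimation error to a triple $(x,d,r)$ in (\ref{eq:Gamma}).

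\paragraph{Other Related Work:}
Kannan, Vempala and Woodruff \cite{KVW} and Esfandiari et al.\ \cite{EKMWZ} study static protocols for sums $\sum_ig(x_i)$ under growth conditions on $g$. Counting and quantiles are treated in \cite{HYZ}. Woodruff, Xie and Zhou \cite{WXZ} brought telescoping over precisions to distributed $\ell_p$ estimation, and our use of that idea for general norms parallels theirs.

In the streaming model, B{\l}asiok et al.\ \cite{BBCKY} characterized the space needed for symmetric norms, up to $\poly(\eps^{-1}\log n)$ factors. Their sketches can be sent to a coordinator, but they have size polynomial in $n$ already for $\ell_3$. The aim of matching one canonical algorithm against all symmetric problems appears in Valiant's work on distribution testing \cite{Val}. Controlling a symmetric norm through its top-$\ell$ sums is classical; see \cite{CS} for algorithmic uses.

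\paragraph{Paper Outline:}
Sections~\ref{sec:mono} and~\ref{sec:norm} contain the two lower bounds. Section~\ref{sec:ub} gives the protocol and matches it against them. Section~\ref{sec:app} evaluates the bounds for particular norms.

\section{Preliminaries}
\paragraph{Conventions.}
On the universe $[n]$, all entries of $x$ are integers in $[0,n^c]$, for a fixed constant $c\ge1$. Protocols have public and private coins and succeed with probability $2/3$. A monitoring protocol must be correct at all times simultaneously. Its streams are fixed in advance, and its messages arrive instantly. Local computation is free. A $D$-approximation to $F$ is a number in $[F,DF]$. We assume $k\ge2$ and $\eps\le1/2$. The letter $K$ denotes a sufficiently large integer constant, and $K_1,K_2$ are constants that are large compared with $K$. We write $w^{[M]}$ for the concatenation of $M$ copies of $w$.

\paragraph{Symmetric norms.}
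A symmetric norm is invariant under permutations and sign changes, and is therefore monotone. Let $T_\ell(x)$ be the sum of the $\ell$ largest entries of $x\ge0$. Then
\begin{equation}\label{eq:top}
T_\ell(x)=\min_{\theta\ge0}\Big(\ell\theta+\sum_i(x_i-\theta)_+\Big),
\end{equation}
and the minimum is attained at the $\ell$-th largest entry. In each finite dimension there is a compact set $\mathcal A$ of non-negative vectors with
\begin{equation}\label{eq:dual}
N(x)=\max_{\alpha\in\mathcal A}\sum_\ell\alpha_\ell T_\ell(x)\qquad(x\ge0).
\end{equation}
Indeed, take $\alpha_\ell=w_\ell-w_{\ell+1}$, where $w$ ranges over the non-increasing, non-negative vectors of the dual unit ball.

\paragraph{Information theory.}
The Hellinger distance is defined by $\Hel^2(P,Q)=1-\sum_\pi\sqrt{P(\pi)Q(\pi)}$. It is a metric, and $\TV\le\sqrt2\,\Hel$. For two joint distributions with the same first marginal, $\Hel^2$ is the average of its conditional values. Transcripts include the public coins.

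\begin{fact}\label{f:js}
Let $P_z$ be the distribution of $\Pi$ given $Z=z$.
\begin{enumerate}
\item[(a)] If $Z$ is a fair bit, then $I(Z;\Pi)\ge\Hel^2(P_0,P_1)$ \cite{BJKS}.
\item[(b)] If each value of $Z$ has probability at least $1/6$, then $I(Z;\Pi)=O(\max_z\Hel^2(P_z,Q))$ for every distribution $Q$.
\end{enumerate}
\end{fact}
For (b), each $P_z$ is at most $6$ times the mixture $\bar P$, so $\mathsf{KL}(P_z\|\bar P)=O(\Hel^2(P_z,\bar P))$. Now use the triangle inequality and the convexity of $\Hel^2$.

\begin{fact}[Jayram \cite{Jay}, Theorem 7]\label{f:jay}
Let $P_z$ be the distribution of the transcript of a blackboard protocol in which player $j$ holds the bit $z_j$. Then $\Hel^2(P_z,P_0)\le4\sum_{j:z_j=1}\Hel^2(P_{e_j},P_0)$.
\end{fact}

\begin{fact}[Hadar, Liu, Polyanskiy and Shayevitz \cite{HLPS}]\label{f:hlps}
Let Alice and Bob hold $X,Y\in\{0,1\}^s$. Suppose that the pairs $(X_i,Y_i)$ are independent, and that each consists of two fair bits that agree with probability $(1+\rho)/2$. Let $P^\rho$ be the distribution of the transcript $\Pi$ of any protocol. Then $\mathsf{KL}(P^\rho\|P^0)\le\rho^2I(X,Y;\Pi)$, where the information is measured at correlation $\rho$.
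\end{fact}

\section{A Lower Bound for Monotone Symmetric Statistics}\label{sec:mono}
\subsection{The Hidden Column Problem}
Let $t$ players hold the rows of a $t\times m$ Boolean matrix. A {\it noise column} has a uniformly random owner in $[t]$. The owner's entry is a fair bit, and the other entries are $0$. Take $m$ independent noise columns, and overwrite a uniformly random column $i^*$ with $z\in\{0,1\}^t$. Let $P_z$ be the joint distribution of the owners, the index $i^*$ and the transcript. The next lemma is the argument for multiparty disjointness \cite{BJKS,Jay}, in the form that we need.

\begin{lemma}\label{lem:hide}
If the protocol writes at most $C$ bits, then $\Hel^2(P_z,P_0)\le4tC/m$ for every $z$.
\end{lemma}
\begin{proof}
First run the protocol with no column overwritten. Let $o$ list the owners, and let $\xi_1,\dots,\xi_m$ be their bits. By independence and Fact~\ref{f:js}(a),
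$$C\ge\sum_iI(\xi_i;\Pi\mid o)\ge\frac mt\sum_{j\in[t]}\Hel^2(P_{e_j},P_0).$$
Given $o$ and $i^*$, the players can generate all other columns with private coins. So Fact~\ref{f:jay} applies conditionally on $o$, $i^*$ and the public coins. Averaging gives the lemma.
\end{proof}

\subsection{The Envelope}
Fix an input $x$ on $[n]$, a number $\delta\le1/20$, a finite set $H\subset(0,n^c]$ of heights, and $C\ge1$. Put
\begin{equation}\label{eq:B1}
B_1=KCL|H|^3/\delta,\qquad r(h)=\lfloor\mu_k(x,h)/B_1\rfloor.
\end{equation}
The {\it envelope} $x^+$ is the sorted vector defined by
$$\nu_{x^+}(u)=\max_{h\in H,\ h\ge u}\Big(\lfloor(1+4\delta)\nu_x(h)\rfloor+r(h)\Big),$$
where an empty maximum is $0$.

\begin{lemma}\label{lem:envelope}
There is a vector $y$ with $\nu_y\le(1+5\delta)\nu_x$ that has the following property. If a monotone symmetric $F$ has a static $D$-approximation protocol for $k$ sites on the universe $[2n]$ with at most $C$ bits, then $F(x^+)\le D\,F(y)$.
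\end{lemma}
\begin{proof}
Give site $1$ an integer vector $x'$ with $\nu_{x'}=\lfloor(1+4\delta)\nu_x\rfloor$. For each $h\in H$ with $r=r(h)\ge1$, we add a gadget on fresh coordinates.

At most $L$ intervals $(h/2^{a+1},h/2^a]$ cover $[h/k,h]$, so one of them accounts for a $1/L$ fraction of $\mu_k(x,h)$. Let $g\ge h/k$ be the smallest entry counted in that interval, and let $t=\lceil h/g\rceil$. Then $t\le k$ and $t\le2h/g$, so
$$\nu_x(g)\ge\frac h{2g}\cdot\frac{\mu_k(x,h)}L\ge\frac{trB_1}{4L}.$$
The gadget is a hidden column matrix for the first $t$ sites, with
$$m=\Big\lfloor\frac{\delta\,\nu_x(g)}{|H|\,r}\Big\rfloor\ge\frac{KCt|H|^2}8$$
columns. Each column stands for $r$ coordinates. A site whose entry is $1$ holds the value $g$ on all $r$ of them. The gadget is {\it off} if its hidden column is all zeros, and {\it on} if that column is all ones. Different gadgets are independent.

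Let $y$ consist of $x'$ together with $mr$ entries $g$ for each gadget. One gadget adds at most $\delta\nu_x(u)/|H|$ to $\nu_y(u)$, because it adds nothing when $u>g$. Hence $\nu_y\le(1+5\delta)\nu_x$. All instances fit in the universe $[2n]$ and have entries at most $2n^c$.

If all gadgets are off, the input is at most $y$, up to reordering. If all are on, each gadget contains $r(h)$ entries equal to $tg\ge h$, so the input is at least $x^+$, up to reordering. Now switch the gadgets on one at a time. By Lemma~\ref{lem:hide}, applied with the other gadgets fixed, each switch moves the transcript by at most $\sqrt{8tC/m}\le1/(4|H|)$ in total variation. The two extreme distributions are thus within $1/4$.

Under the first of them the output is at most $DF(y)$ with probability $2/3$. Under the second it is at least $F(x^+)$ with probability $2/3$. These two ranges must intersect.
\end{proof}

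\section{A Lower Bound for Symmetric Norms}\label{sec:norm}
We first note that a norm is insensitive to small changes among coordinates of high rank.

\begin{lemma}\label{lem:perturb}
Suppose that $z$ has $b$ entries that are at least $g$ and at least every entry of $y$ and $y'$. Then
$N(z\oplus y')\le\big(1+\|y-y'\|_1/(bg)\big)N(z\oplus y)$.
\end{lemma}
\begin{proof}
For $\ell\le b$ the two vectors have the same $T_\ell$. For $\ell>b$ the values of $T_\ell$ are at least $bg$, and they differ by at most $\|y-y'\|_1$. Now apply (\ref{eq:dual}).
\end{proof}

\subsection{The Merging Problem}
Let $w$ be an integer vector with $|w|$ entries, all in $(g,2g]$. Let $\tau,R,C$ be positive integers, and put $M=2KC\tau$. Let $z$ be an integer vector with at least $M|w|$ entries that are at least $\max_iw_i$. For $0\le a\le R$ define
$$\Phi(a)=N\big(z\oplus w^{[M]}\oplus(2\tau w)^{[a]}\oplus(\tau w)^{[2(R-a)]}\big).$$
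Thus there are $R$ pairs $(\tau w,\tau w)$, and $a$ of them have been {\it merged} into $(2\tau w,0)$. By convexity and symmetry, $\Phi$ is non-decreasing.

\begin{lemma}\label{lem:merge}
Let $\eta\le1/2$ and $C\ge\eta^{-2}$. Suppose that a static protocol for $2\tau$ sites computes a $(1+\eta)$-approximation to $N$ with at most $C$ bits. Suppose also that its universe can hold $z$ and $2M+2R$ blocks of $|w|$ coordinates with entries up to $4\tau g$. Then $\Phi(R)\le e^{O(\eta\sqrt R)}\Phi(0)$.
\end{lemma}
\begin{proof}
We use a Boolean matrix with $2\tau$ rows. Each column stands for a block, on which a site with entry $1$ holds $w$. The matrix has $2M$ noise columns and $s$ pairs of {\it special} columns, for an $s\le R$ chosen below. The special columns are placed at uniformly random distinct positions. Given $X,Y\in\{0,1\}^s$, the first column of pair $i$ has $X_i$ in its first $\tau$ rows and $Y_i$ in its last $\tau$ rows. The second column is the complement of the first. So pair $i$ is merged exactly when $X_i=Y_i$.

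Site $1$ also holds $z$ and the other $R-s$ pairs, a fixed number $a_0$ of which are merged. With probability at least $0.98$ the noise contributes $M\pm5\sqrt M$ copies of $w$. By Lemma~\ref{lem:perturb} and $10/\sqrt M\le\eta$, the norm of the input is then within a factor $1+\eta$ of $\Phi(a_0+A)$, where $A=|\{i:X_i=Y_i\}|$.

Let $W$ denote the owners of all positions together with the positions of the special columns. Fix $i$, and fix the contents of all other pairs. Let $P_{X_iY_i}$ be the distribution of $(W,\Pi)$, and let $Q$ be this distribution when both columns of pair $i$ are replaced by zeros. We pass from one to the other by changing one column at a time. Given the positions of all other special columns, the changed column is uniformly placed among $2M+1$ positions, and the rest of these hold noise. So Lemma~\ref{lem:hide} and the triangle inequality give
\begin{equation}\label{eq:pair}
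\Hel^2(P_{X_iY_i},Q)\le 4\cdot\frac{4\cdot2\tau\cdot C}{2M}=\frac8K.
\end{equation}

{\bf Short steps.} Take $s=1$ and $a_0=a<R$. By (\ref{eq:pair}), the distributions $P_{00}$ and $P_{01}$ are within total variation distance $1/10$. Under each of them, the protocol is correct and the noise is typical with probability at least $0.64$. The two ranges of correct outputs must therefore intersect, and
\begin{equation}\label{eq:short}
\Phi(a+1)\le(1+O(\eta))\,\Phi(a).
\end{equation}

{\bf Long steps.} Suppose that $s=\min\{a,R-a\}\ge10^4$. Take $a_0=a-\lceil s/2+5\sqrt s\rceil$, which lies in $[0,R-s]$. Let $X,Y$ have correlation $\rho=24/\sqrt s\le1/4$. The pairs $Z_i=(X_i,Y_i)$ are independent, so (\ref{eq:pair}) and Fact~\ref{f:js}(b) yield
$$I(X,Y;\Pi\mid W)\le\sum_iI(Z_i;\Pi\mid W,Z_{-i})=O(s/K).$$
With $W$ as public randomness, Alice can simulate the first $\tau$ sites from $X$, and Bob can simulate the others from $Y$. By Fact~\ref{f:hlps} and Pinsker's inequality, the transcripts at correlations $\rho$ and $0$ are within total variation distance $O(K^{-1/2})\le1/10$.

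We now apply Chebyshev's inequality. At correlation $0$ we have $a_0+A\le a$ with probability at least $0.99$. At correlation $\rho$ we have $A\ge s/2+7\sqrt s$, and hence $a_0+A\ge a+\sqrt s$, with probability at least $0.99$. As before, the ranges of correct outputs intersect, and
\begin{equation}\label{eq:long}
\Phi(a+\lfloor\sqrt s\rfloor)\le(1+O(\eta))\,\Phi(a).
\end{equation}

Finally, walk from $0$ to $R$, using (\ref{eq:long}) when it applies and (\ref{eq:short}) otherwise. There are $O(2^{i/2})$ steps at which $\min\{a,R-a\}\in[2^i,2^{i+1})$. So the walk takes $O(\sqrt R)$ steps.
\end{proof}

\subsection{The Complexity of a Symmetric Norm}
\begin{theorem}\label{thm:lower}
For every symmetric norm $N$ and all $n,k,\eps$,
$$\Stat_N\Big(2n,2k,\frac\eps{K_1L}\Big)=\Omega\Big(\frac{\Gamma_N^-(n,k,\eps)}L\Big)-O\Big(\frac{L^2}{\eps^2}\Big).$$
\end{theorem}
\begin{proof}
Put $\eta=\eps/(K_1L)$. Let $C$ be the larger of the static cost and $\lceil\eta^{-2}\rceil$. Fix $(x,d,r)$ with $\gamma=\gamma(x,d,r)\ge\eps$, and put $U=\max\{r\eps^2,1\}/\gamma^2\ge1$. We must show that $\mu_k(x,d)<K_2LCU$. Suppose not.

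By the pigeonhole principle there is a power of two $t\in[2,2k]$ such that, for $g=d/t$, the interval $(g,2g]$ contains at least $t\mu_k(x,d)/(2L)$ entries of $x$. Put $u=\lceil8U\rceil$ and $b=uKCt$. The interval then contains at least $2b$ entries. Let $y$ list the $b$ smallest of them in order, and write $x=z\oplus y$.

The entries of $y$ need not be equal, and rounding them all to one value could change the norm too much. We round them to a repeated pattern instead. Cut $y$ into $u$ consecutive runs of length $KCt$, and let $v\in\mathbb Z^u$ list the minima of the runs. Replacing each entry by the minimum of its run gives a reordering $y'$ of $v^{[KCt]}$. It satisfies $y'\le y$ and $\|y-y'\|_1\le KCt\cdot g=bg/u$.

Let $R=\lceil r/u\rceil\le2\gamma^2/\eps^2$. For $\tau=1,2,4,\dots,t$ define
$$\Psi_\tau=N\big(z\oplus y'\oplus(\tau v)^{[Rt/\tau]}\big).$$
The vector $(tv)^{[R]}$ has at least $r$ entries, all larger than $d$. Monotonicity and two applications of Lemma~\ref{lem:perturb} give
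\begin{equation}\label{eq:ends}
N(x\oplus d\one_r)\le\Big(1+\frac1u\Big)\Psi_t,\qquad\Psi_1\le\Big(1+\frac{2R}{KC}\Big)N(x).
\end{equation}

For $\tau<t$, apply Lemma~\ref{lem:merge} with $w=v^{[t/(2\tau)]}$. Then $w^{[M]}$ is a reordering of $y'$, and $\Phi(0)=\Psi_\tau$ and $\Phi(R)=\Psi_{2\tau}$. The instance has $2\tau\le2k$ sites and entries at most $2n^c$. Since $R\le KC$, it uses at most $(n-b)+2b+Rtu\le n+2b\le2n$ coordinates. Hence $\Psi_{2\tau}\le e^{O(\eta\sqrt R)}\Psi_\tau$.

There are at most $L$ values of $\tau$. Combining these bounds with (\ref{eq:ends}) and $1/u\le\gamma/8$, we obtain
$$1+\gamma\le\Big(1+\frac\gamma8\Big)\Big(1+\frac{4\gamma^2\eta^2}{K\eps^2}\Big)e^{O(\eta L\gamma/\eps)}\le\Big(1+\frac\gamma8\Big)e^{O(\gamma/K_1)}.$$
As $0<\gamma\le1$, this is false for large $K_1$.
\end{proof}

\section{An Upper Bound}\label{sec:ub}
\subsection{Our Protocol}
The basic component is a {\it tracker}. It has a height $h\ge1/2$, a precision $\sigma\in(0,1]$, a margin $\beta\in[\sigma,1]$, a budget $B\ge4KL$, and a rate $q$. We always take $\sigma\ge\eps/2$.

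The $u$-th arrival of item $i$ at site $j$ is the {\it token} $(i,j,u)$. The public coins give every possible token a uniform number in $[0,1]$, which is shared by all trackers. Put $p_\sigma=\min\{1,KL/(\sigma^2h)\}$. A token is {\it $\sigma$-marked} if $u\le\lceil8h\rceil$ and its number is at most $p_\sigma$. It is {\it low} if $u\le h/k$, and {\it high} otherwise. An item has at most $h$ possible low tokens, and the coordinator knows which of them are marked. Define
$$e_\sigma(i)=\min\big\{8h,\ |\{\text{$\sigma$-marked tokens of $i$ that have arrived}\}|/p_\sigma\big\}.$$

Each tracker samples every item independently with probability $q$, using fresh public coins, and ignores the other items. It proceeds as follows.
\begin{enumerate}
\item A site reports every high $\sigma$-marked token when it arrives.
\item When the number of such reports for $i$ first reaches $\beta hp_\sigma/2$, the coordinator {\it activates} $i$. It sends $i$ to every site that has a possible low $\sigma$-marked token of $i$. These sites report all such tokens, both past and future.
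\item When the total number of reports from Step 1 exceeds $B$, the coordinator tells all sites to halt the tracker.
\end{enumerate}
A {\it bank} with parameters $(h,\sigma,\beta,B)$ runs $KL$ trackers at each rate $q\in\{1,1/2,\dots,2^{-KL}\}$. At any time, the coordinator consults a running tracker of the largest available rate.

\subsection{Communication Cost}
Define the {\it load} at height $h$ by
$$\lambda(h)=\sum_{i\,:\,x_i\ge h/k}\min\{x_i/h,\ 10k\}.$$
With high probability, the following hold at all times, for all items and all banks in use.
\begin{enumerate}
\item[(E1)] $|e_\sigma(i)-\min\{x_i,8h\}|\le\sigma h$.
\item[(E2)] If $x_i\ge(1+\beta)h$, then at least $\beta hp_\sigma/2$ high $\sigma$-marked tokens of $i$ have arrived.
\item[(E3)] At most $2hp_\sigma$ possible low tokens of $i$ are $\sigma$-marked.
\item[(E4)] At most $2hp_\sigma\lambda(h)+KL$ high $\sigma$-marked tokens have arrived in total.
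\end{enumerate}
To see this, let $\bar x_i=\sum_j\min\{x_i^j,\lceil8h\rceil\}$ count the arrived tokens of $i$ that are eligible for marking. Then $\min\{\bar x_i,8h\}=\min\{x_i,8h\}$ and $\bar x_i\le\min\{x_i,10kh\}$. At least $\bar x_i-h$ of these tokens are high, and none is high if $x_i<h/k$. This proves all four claims when $p_\sigma=1$. Otherwise $\sigma^2hp_\sigma=KL$, and each claim is a Chernoff bound with failure probability $e^{-\Omega(KL)}$. There are only $2^{O(L)}$ such events.

We condition on marks that satisfy (E1)--(E4). If the marks fail, the coordinator may abort once the bounds below are exceeded.

\begin{lemma}\label{lem:cost}
A bank communicates $\tilde O(B/\beta+k)$ bits.
\end{lemma}
\begin{proof}
By (E3), an activation causes at most $4hp_\sigma$ messages. It is preceded by at least $\beta hp_\sigma/2$ reports from Step 1, of which there are at most $B+1$ in all. Halting takes $k$ messages. A bank has $O(L^2)$ trackers, and each message has $O(L)$ bits.
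\end{proof}

\subsection{Correctness}
A $\sigma'$-marked token is also $\sigma$-marked when $\sigma'\ge\sigma$. Hence, for every activated item, the coordinator knows $e_{\sigma'}(i)$ for all $\sigma'\ge\sigma$. By (E2), every sampled item with $x_i\ge(1+\beta)h$ is activated.

Let $a_i\in[0,J]$ be weights that are determined by the input and the marks. For the tracker being consulted, put
$$S=\sum_ia_i,\qquad\hat S=\frac1q\sum_{i\text{ sampled}}a_i,\qquad V=\begin{cases}KLJ/q&\text{if }q<1,\\0&\text{if }q=1.\end{cases}$$
If $a_i$ is a known function of the $e_{\sigma'}(i)$, $\sigma'\ge\sigma$, and vanishes when $x_i<(1+\beta)h$, then the coordinator can compute $\hat S$.

\begin{lemma}\label{lem:sums}
For any family of $2^{O(L)}$ weight vectors, with high probability and at all times,
$$|\hat S-S|\le\sqrt{SV}+V\qquad\text{and}\qquad V\le\frac{16K^2L^2J\,\lambda(h)}{B\sigma^2}.$$
\end{lemma}
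\begin{proof}
The first inequality is Bernstein's inequality. We take a union bound over all trackers, as if none of them halted, so it does not matter which one is consulted.

For the second, fix a time. Let $q_0$ be the largest rate that is at most $B\sigma^2/(8KL\lambda(h))$. By (E4), a tracker of rate $q_0$ has produced at most $B/2$ reports from Step 1 in expectation. It is therefore running with probability at least $1/2$. So one of the $KL$ trackers of that rate is running, except with probability $2^{-KL}$. Hence $q\ge q_0$, and either $q=1$ or $1/q\le16KL\lambda(h)/(B\sigma^2)$.
\end{proof}

\subsubsection{Monotone Symmetric Statistics}
\begin{theorem}\label{thm:universal}
For all $n,k,\eps$ and $C\ge k$, there is a monitoring protocol with $C\cdot\poly(L/\eps)$ bits of communication that maintains a vector $\hat x$. With probability at least $2/3$, the following hold at all times.
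\begin{enumerate}
\item $x\preceq_\eps\hat x$.
\item There is a vector $y\preceq_\eps x$ such that $F(\hat x)\le D\,F(y)$ for every $D\ge1$ and every monotone symmetric $F$ that has a static $D$-approximation protocol for $k$ sites on the universe $[2n]$ with at most $C$ bits.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\delta=\eps/10$, and let $H$ consist of the integer powers of $1+\delta$ in $[1/2,n^c]$. Take $B_1$ and $r(h)$ from (\ref{eq:B1}); note that $B_1\ge10k$. For each $h\in H$, run a bank with $\sigma=\beta=\eps/10$ and $B=64K^2L^2B_1/\delta^4$. (Decreasing the lower limit on $\sigma$ by this constant factor affects nothing above.) The communication bound follows from Lemma~\ref{lem:cost}.

Let $a_i=1$ if $e_\delta(i)>(1+2\delta)h$, and $a_i=0$ otherwise. By (E1), we have $a_i=1$ whenever $x_i>(1+3\delta)h$, and $a_i=0$ whenever $x_i\le(1+\delta)h$. So the coordinator can compute
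$$\hat\nu(h)=\lfloor(1+\delta)\hat S+2V/\delta\rfloor.$$
Lemma~\ref{lem:sums} gives $|\hat S-S|\le\delta S/2+V/\delta$, and hence
$$S\le\hat\nu(h)\le(1+2\delta)S+4V/\delta.$$
Write $\nu=\nu_x(h)$ and $\mu=\mu_k(x,h)$. We have $S\le\nu$ and $\lambda(h)\le\mu+10k\nu$. The bound on $V$ now gives
$$\hat\nu(h)\le(1+3\delta)\nu+\delta\mu/B_1.$$
If $r(h)\ge1$, the last term is at most $r(h)$. If $r(h)=0$, it is less than $\delta$. It is then absorbed by $\delta\nu$ when $\nu\ge1$, and by rounding when $\nu=0$. In every case
\begin{equation}\label{eq:under}
\hat\nu(h)\le\lfloor(1+4\delta)\nu_x(h)\rfloor+r(h).
\end{equation}

Define the sorted vector $\hat x$ by $\nu_{\hat x}(u)=\max_{h\in H,\,h\ge u}\hat\nu(h)$. By (\ref{eq:under}) we have $\hat x\le x^+$, so the second claim follows from Lemma~\ref{lem:envelope}.

For the first claim, fix $u>0$ and let $h$ be the least element of $H$ with $h\ge u$. If there is none, then $\nu_x((1+5\delta)u)=0$. Otherwise $(1+3\delta)h<\max\{1,(1+5\delta)u\}$. Since $x$ is an integer vector, $\nu_x((1+5\delta)u)\le S\le\nu_{\hat x}(u)$.
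\end{proof}

\begin{corollary}
For every regular $F$, we have $\Mon_F(n,k,2\eps)\le(k+\Stat_F(2n,k,\eps))\cdot\poly(L/\eps)$.
\end{corollary}
\begin{proof}
Regularity with $\delta=0$ says that $F$ is monotone and symmetric. Let $a\ge1$ be its exponent. Apply Theorem~\ref{thm:universal} with accuracy $\eps'=\eps/(8a)$, and output $(1+\eps')^aF(\hat x)$. This lies between $F(x)$ and $(1+\eps)(1+\eps')^{2a}F(x)\le(1+2\eps)F(x)$.
\end{proof}

\subsubsection{Symmetric Norms}
Count every arrival four times. This scales $N(x)$ by a known factor, and all nonzero entries now lie in $[4,4n^c]$. Put $\eps'=\eps/L^2$ and
$$B=KL^6\big(\eps^{-2}+\Gamma_N(32n,16k,\eps')\big).$$
Run a bank with margin $\beta=1$ and budget $B$ for every power of two $h\in[1,2n^c)$ and every $\sigma\in\{1,1/2,\dots,\sigma_0\}$, where $\sigma_0\in(\eps/2,\eps]$. We estimate the sums in (\ref{eq:top}) from below, and then use (\ref{eq:dual}).

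Let $\psi_h$ vanish outside $(2h,8h)$, equal $1$ at $4h$, and be linear on $[2h,4h]$ and on $[4h,8h]$. These functions sum to $1$ on $[4,4n^c]$. For an integer $\theta\in[0,4n^c]$, the function $f(v)=\psi_h(v)(v-\theta)_+$ is $5$-Lipschitz and at most $8h$. Define
$$b_\sigma(i)=\max_{\sigma'\ge\sigma}\big(f(e_{\sigma'}(i))-5\sigma'h\big)_+,\qquad a_\sigma(i)=b_\sigma(i)-b_{2\sigma}(i),$$
where $\sigma'$ ranges over the precisions in use and $b_2=0$. By (E1),
\begin{equation}\label{eq:b}
f(x_i)-10\sigma h\le b_\sigma(i)\le f(x_i).
\end{equation}
Therefore $0\le a_\sigma(i)\le20\sigma h$, and $a_\sigma(i)=0$ unless $2h<x_i<8h$. So the bank $(h,\sigma)$ provides $\hat S$ and $V$ for the weights $a_\sigma$, with $J=20\sigma h$.

Let $S^-_{h,\sigma,\theta}$ be the least $s\ge0$ with $s+\sqrt{sV}+V\ge\hat S$. The coordinator computes
$$\hat T_\ell=\min_\theta\Big(\ell\theta+\sum_{h,\sigma}S^-_{h,\sigma,\theta}\Big)\quad(\ell\le2n),\qquad\hat N=\max_{\alpha\in\mathcal A}\sum_\ell\alpha_\ell\hat T_\ell,$$
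where $\mathcal A$ is taken in dimension $2n$, and $x$ is padded with zeros.

Call a pair $(h,r)$ {\it relevant} if $r$ is a power of two and $x$ has at least $r$ entries larger than $2h$. For such a pair put
$$y_{h,r}=x\oplus16h\one_r,\qquad\mu_h=\mu_{16k}(x,16h),\qquad\omega_{h,r}=\min\big\{1,\ L^2\sqrt{\mu_h/(rB)}\big\}.$$

\begin{lemma}\label{lem:top}
With high probability, at all times and for all $\ell\le2n$,
$$0\le T_\ell(x)-\hat T_\ell\le O(\eps)\,T_\ell(x)+O(1)\sum_{(h,r)\text{ relevant}}\omega_{h,r}\big(T_\ell(y_{h,r})-T_\ell(x)\big).$$
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sums}, $S^-_{h,\sigma,\theta}\le\sum_ia_\sigma(i)$. Summing over $\sigma$ and $h$, and using (\ref{eq:b}) and (\ref{eq:top}), gives $\hat T_\ell\le T_\ell(x)$.

For the other direction, let $P$ index the $\ell$ largest entries of $x$. Let $m_h$ count the $i\in P$ with $2h<x_i<8h$. Note that $\sum_hhm_h\le T_\ell(x)$. Fix any $\theta$, and for each bank put $S'=\sum_{i\in P}a_\sigma(i)\le20\sigma hm_h$.

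The weights are non-negative, so Lemma~\ref{lem:sums}, applied to their restriction to $P$, gives $\hat S\ge S'-\sqrt{S'V}-V$. Hence $S'-S^-\le2\sqrt{S'V}+2V$. Since also $S^-\ge0$,
$$S'-S^-\le\min\{S',4\sqrt{S'V}\}\le O(h)\cdot\min\big\{\sigma m_h,\ L\sqrt{m_h\lambda(h)/B}\big\}.$$
The precision has cancelled from the second term. We now sum over $\sigma$ and $h$. Using (\ref{eq:b}) at $\sigma_0$, and $\ell\theta+\sum_{i\in P}(x_i-\theta)_+\ge T_\ell(x)$, we get
\begin{equation}\label{eq:loss}
T_\ell(x)-\hat T_\ell\le O(\eps)\,T_\ell(x)+\sum_hO(h)\cdot\min\big\{m_h,\ L^2\sqrt{m_h\lambda(h)/B}\big\}.
\end{equation}

Consider a height with $m_h\ge1$. Every entry larger than $16h$ belongs to $P$, so
$$\lambda(h)\le16\mu_h+T_\ell(x)/h.$$
The second summand adds at most $O(L^2)\sqrt{hm_hT_\ell(x)/B}\le O(L^2)\,T_\ell(x)/\sqrt B$ to (\ref{eq:loss}). Over all $O(L)$ heights this is $O(\eps)\,T_\ell(x)$.

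What remains at height $h$ is $O(hr\,\omega_{h,r})$, where $r$ is the largest power of two that is at most $m_h$. The pair $(h,r)$ is relevant. Exchanging $r$ of the $m_h$ entries for the new entries of $y_{h,r}$ shows that $T_\ell(y_{h,r})-T_\ell(x)\ge8hr$. All other terms of the sum in the lemma are non-negative, which completes the proof.
\end{proof}

\subsubsection{Putting It All Together}
\begin{theorem}\label{thm:upper}
For every symmetric norm $N$ and all $n,k,\eps$,
$$\Mon_N(n,k,\eps)=\tilde O\Big(k+\frac1{\eps^2}+\Gamma_N\Big(32n,16k,\frac\eps{K_1L^2}\Big)\Big).$$
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:cost}, the $O(L^2)$ banks use $\tilde O(B+k)$ bits. Lemma~\ref{lem:top} gives $\hat N\le N(x)$. Let $\alpha$ attain the maximum in (\ref{eq:dual}) for $x$. Multiply the inequality of Lemma~\ref{lem:top} by $\alpha_\ell$ and sum over $\ell$. Since $\sum_\ell\alpha_\ell T_\ell(y_{h,r})\le N(y_{h,r})$, we obtain
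$$N(x)-\hat N\le O(\eps)N(x)+O(1)\sum_{(h,r)\text{ relevant}}\omega_{h,r}\big(N(y_{h,r})-N(x)\big).$$

Fix a relevant pair, and let $\gamma=\gamma(x,16h,r)$. We have $N(16h\one_r)\le8N(x)$, and therefore $N(y_{h,r})-N(x)\le8\gamma N(x)$. If $\gamma<\eps'$, then $\omega_{h,r}\gamma\le\eps'$. Otherwise $(x,16h,r)$ is one of the triples in the definition of $\Gamma=\Gamma_N(32n,16k,\eps')$, and
$$\omega_{h,r}\gamma\le L^2\eps'\sqrt{\frac{\mu_h\gamma^2}{r\eps'^2B}}\le L^2\eps'\sqrt{\Gamma/B}\le\eps'.$$
There are $O(L^2)$ relevant pairs, so $\hat N\ge(1-O(\eps))N(x)$. Dividing $\eps$ by a constant and rescaling the output proves the theorem.
\end{proof}

The norm enters this protocol only through the budget $B$ and the final maximization. One run therefore serves all symmetric norms whose parameter $\Gamma_N$ fits the budget.

\section{Related Problems}\label{sec:app}
The upper bounds in this section hold for all parameters. For the lower bounds we assume that $k$ and $1/\eps$ exceed a suitable power of $L$, and that $n$ exceeds a suitable power of $k/\eps$. This absorbs the slack and the additive term in Theorem~\ref{thm:lower}. The term $\Omega(k)$ holds for every norm, because deciding whether $x=0$ computes the OR of $k$ bits.

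\subsection{Lorentz Norms}
Let $p>1$ and $1\le s\le p$ be constants. For a sorted vector $x$, define
$$\|x\|_{p,s}^s=\sum_i\big(i^{s/p}-(i-1)^{s/p}\big)x_i^s.$$
The case $s=p$ is the $\ell_p$ norm.

\begin{corollary}
The static and the monitoring cost of $\|\cdot\|_{p,s}$ are both $\tilde\Theta\big(k+k^{p-1}/\eps^{\max\{2,p/s\}}\big)$.
\end{corollary}
\begin{proof}
Scale $x$ and $d$ so that $\|x\|_{p,s}=1$. Then $x_i\le i^{-1/p}$, which gives $\mu_k(x,d)=O(k^{p-1}/d^p)$. Also $\|x\oplus d\one_r\|^s_{p,s}\le1+d^sr^{s/p}$, so $\gamma\le(rd^p)^{s/p}$. Hence
$$\mu_k(x,d)\,\gamma^2/(r\eps^2)=O\big(k^{p-1}\gamma^{2-p/s}/\eps^2\big).$$
Maximizing over $\gamma\in[\eps,1]$ gives the upper bound.

For the lower bound take $x=\one_b$, $d=k$ and $r=\lceil\eps^{-2}\rceil$. Then $\mu_k(x,d)=b/k$ and $\gamma=\Theta(\min\{1,k^s(r/b)^{s/p}\})$. Choose $b$ so that $\gamma=\Theta(1)$ if $p\le2s$, and so that $\gamma=\Theta(\eps)$ with $\gamma\ge\eps$ otherwise.
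\end{proof}

More generally, suppose that $N(x^{[m]})/N(x)$ depends only on $m$. Repeating every coordinate $m=\lceil\eps^{-2}\rceil$ times preserves $\gamma$ and $\mu/r$, so $\Gamma_N(n,k,\eps)\le\Gamma^-_N(mn,k,\eps)$. For every such norm, Theorem~\ref{thm:lower} therefore matches Theorem~\ref{thm:upper} after the universe is enlarged by a factor $O(\eps^{-2})$.

\subsection{Norms of Finite Cotype}
The absence of a power of $n$ extends well beyond $\ell_p$. The hypothesis below holds for every symmetric norm of cotype $q$.

\begin{corollary}
Let $q>1$, and suppose that $N(\one_{ab})=\Omega(a^{1/q})N(\one_b)$ for all positive integers $a,b$. Then $\Mon_N(n,k,\eps)=\tilde O(k+k^{q-1}/\eps^{\max\{2,q\}})$. The norm $\|\cdot\|_{q,1}$ attains this bound.
\end{corollary}
\begin{proof}
Scale so that $N(x)=1$. Then $\gamma\le dN(\one_r)$, and $uN(\one_{\nu_x(u)})\le1$ for all $u$. By the hypothesis, $\nu_x(u)=O(r(d/(u\gamma))^q)$ for $u\le d$. Summing over dyadic values $u\in[d/k,d]$ gives $\mu_k(x,d)/r=O(k^{q-1}\gamma^{-q})$. Now apply Theorem~\ref{thm:upper}.
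\end{proof}

\subsection{The Sum of the $m$ Largest Frequencies}
\begin{corollary}
For $1\le m\le n$, the norm $T_m$ can be monitored with $\tilde O(k+n/(m\eps^2))$ bits. This is tight up to powers of $L$, even statically, if $m\ge\eps^{-2}$ and $n/m$ exceeds a suitable power of $L$.
\end{corollary}
\begin{proof}
Scale so that $T_m(x)=m$. Then $\|x\|_1\le n$, so $\mu_k(x,d)\le n/d$. Also $\gamma\le rd/m$. Hence $\mu_k(x,d)\gamma^2/r\le n/m$. For the lower bound take $x=\one_n$, $d=2$ and $r=m$, which give $\gamma=1$ and $\mu_k(x,d)=n/2$.
\end{proof}

Some restriction on $m$ is necessary. For $m=1$ the parameter $\Gamma_N$ is $\Theta(n/\eps^2)$. Yet two sites can monitor $\ell_\infty$ with $\tilde O(n/\eps)$ bits, by reporting each local count whenever it grows by a factor $1+\eps$. So $\Gamma_N$ cannot replace $\Gamma_N^-$ in Theorem~\ref{thm:lower}. The exact power of $\eps$ remains open for general norms whose hardest inputs hinge on fewer than $1/\eps^2$ coordinates.

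\end{document}
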